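\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\x}{\mathbf{X}}
\newcommand{\A}{\mathcal{A}}
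\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lt}{\otimes^{\mathrm L}}

\title{A silting theorem for 3-term complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the lengths of silting complexes to which the silting theorem of Buan and Zhou extends. If $\p$ is a 3-term silting complex over a finite dimensional algebra $A$, then the induced complex $\q$ over the ordinary endomorphism algebra of $\p$ is again silting. The two complexes induce torsion triples and three pairs of inverse equivalences, and the natural map $A\to\End(\q)$ is invertible exactly when $\p$ is tilting. For four terms the theorem fails, and no other silting complex can take the place of $\q$. This answers a question left open by Xie, Yang and Zhang. More generally, the silting theorem of Liu and Zhou for $d$-truncated dg algebras extends from $d+1$ to $d+2$ terms, and fails for $d+3$ terms, for every $d$.
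\end{abstract}

\maketitle

\section*{Introduction}

The tilting theorem of Brenner and Butler \cite{bb}, see also \cite{hr}, compares the modules over a finite dimensional algebra $A$ with those over the endomorphism algebra of a tilting module of projective dimension at most one. Miyashita \cite{m} extended it to tilting modules of projective dimension $n$, where one obtains $n+1$ equivalences. Silting complexes \cite{kv} may have negative self-extensions, so their endomorphism algebras need not be derived equivalent to $A$. Buan and Zhou \cite{bz}, building on \cite{hkm}, showed that the tilting theorem nevertheless holds for silting complexes with two terms.

We recall their result. Let $\p$ be a 2-term silting complex over $A$, with endomorphism algebra $B$. Then $\p$ determines a 2-term silting complex $\q$ over $B$. Each complex gives a torsion pair, and the torsion class on either side is equivalent to the torsion-free class on the other. There is also a surjection $A\to\End(\q)$, which is bijective exactly when $\p$ is tilting. The theorem is symmetric because $\q$ is silting.

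For longer complexes, equivalences in the style of Miyashita were obtained by Breaz and Modoi \cite{bm} and by Xie, Yang and Zhang \cite[Section~4.5]{xyz}. The complex $\q$ can still be defined, but whether it is silting was left open in \cite{xyz}; see the introduction of \cite{lz}. Two ways around this problem are known. Zhang, Zhou and Zhu \cite{zzz} transfer $(n+1)$-term silting objects to $K^b(\proj B)$ under the vanishing of negative self-extensions in degrees $-1,\dots,1-n$. Liu and Zhou \cite{lz} prove a silting theorem for $(d+1)$-term silting objects, in which $B$ is replaced by a dg algebra with cohomology in $d$ degrees and $\md B$ by an extended module category \cite{z}. When $B$ is the ordinary endomorphism algebra, their theorem still covers only two terms.

We show that $\q$ is always silting if $\p$ has three terms, and we prove a silting theorem in this case. The torsion pairs become torsion triples. The map $A\to\End(\q)$ need no longer be surjective, but we compute its cokernel, and it still detects whether $\p$ is tilting. Moreover, $H^0(\p)$ is a tilting module of projective dimension at most two over its biendomorphism algebra. This is the 3-term counterpart of the fact that a support $\tau$-tilting module is tilting modulo its annihilator \cite{air}.

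One would like such a theorem for all lengths, but it is false for four terms. A counterexample is given by the path algebra of $0\to1\to2\to3$ modulo the path of length three, and the sum $S_0\oplus S_1[1]\oplus S_2[2]\oplus S_3[3]$ of shifted simple modules. We prove both the positive and the negative result for all $d$, so the exact range for $d$-truncated endomorphism algebras is $d+2$ terms. Beyond this range we determine the highest possible degree of a self-extension of $\q$, and the self-extensions in that degree.

Section 1 fixes notation and contains the main statements. Section 2 concerns $t$-structures and torsion triples. In Section 3 we study $\q$ for silting objects of any length, and the 3-term theorem is proved in Section 4. Section 5 shows that the bounds are optimal. In Section 6 we give a version for arbitrary abelian categories.

\section{Background and main results}

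Let $\k$ be a field and $D=\Hom_\k(-,\k)$. Modules are right modules unless stated otherwise. Fix an integer $d\geq1$. Let $A$ be a non-positive dg $\k$-algebra with finite dimensional total cohomology, which is \emph{$d$-truncated}, that is, $H^j(A)=0$ for $j\leq-d$. For $d=1$ we take $A$ to be an ordinary finite dimensional algebra, with Nakayama functor $\nu$.

We write $D(A)$ for the derived category, $\per A$ for its subcategory $\thick A$, and $D^b(A)$ for the subcategory of objects with finite dimensional total cohomology. An unadorned $\Hom$ or $\End$ is taken in the derived category. The standard $t$-structure is $(D^{\leq0},D^{\geq0})$, with truncations $\tau^{\leq j}$ and $\tau^{\geq j}$. Put
\[\HH_A=D^b(A)\cap D^{\leq0}\cap D^{\geq1-d}.\]
For $d=1$ we have $\per A=K^b(\proj A)$ and $\HH_A=\md A$.

For subcategories $\X,\Y$, the class $\X*\Y$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. A \emph{torsion triple} in $\HH_A$ is a triple $(\CC_0,\CC_1,\CC_2)$ of subcategories such that $\HH_A=\CC_0*\CC_1*\CC_2$ and $\Hom(\CC_a,\CC_b[j])=0$ for $a<b$ and $j\leq0$. For $d=1$, each module then has a unique filtration with successive factors in $\CC_0$, $\CC_1$, $\CC_2$.

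An object $\x\in\per A$ is \emph{$(n+1)$-term} if it lies in $\add A*\dots*\add A[n]$. By \cite[Proposition~2.8]{iy}, this holds if and only if
\begin{equation}\label{eq:term}
\x\in D^{\leq0}\quad\text{and}\quad\Hom(\x,A[j])=0\text{ for }j>n.
\end{equation}
We call $\x$ \emph{presilting} if $\Hom(\x,\x[j])=0$ for $j>0$, and \emph{silting} if also $\thick\x=\per A$. A silting object without negative self-extensions is \emph{tilting}. For $i\in\mathbb Z$ put
\[\X_i(\x)=\{M\in\HH_A\mid\Hom(\x,M[j])=0\text{ unless }i-d<j\leq i\}.\]
For $d=1$ these are the modules with $\Hom(\x,M[j])=0$ for all $j\neq i$.

Throughout, $\p$ is an $(n+1)$-term silting object, represented by a $K$-projective dg module. The following construction is that of \cite{xyz,lz}. Denoting dg endomorphism algebras by $\End^\bullet$, let
\[E=\tau^{\leq0}\End_A^\bullet(\p),\qquad B=\tau^{\geq1-d}E.\]
Let $\p^\vee$ be a $K$-projective resolution of the dg $A$-$E$-bimodule $\RHom_A(\p,A)$, and put
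\[\q=\p^\vee[n]\otimes_EB,\qquad\overline A=\tau^{\geq1-d}\tau^{\leq0}\End_B^\bullet(\q).\]
The left action of $A$ on $\q$ gives a homomorphism $\Phi\colon A\to\overline A$, and we write $\Phi_*$ for restriction along $\Phi$. For $d=1$, the algebras $B=\End(\p)$ and $\overline A=\End(\q)$ are the ordinary endomorphism algebras.

Our first result is the case $d=1$, $n=2$. For a module $T$, the \emph{biendomorphism algebra} $\Lambda_T$ is the algebra of $\End_A(T)$-linear endomorphisms of $T$, acting on the right. It comes with a homomorphism $A\to\Lambda_T$.

\begin{theorem}\label{Main1}
Let $A$ be a finite dimensional algebra, $\p$ a 3-term silting complex in $K^b(\proj A)$ and $B=\End(\p)$. Put $T=H^0(\p)$ and $U=H^{-2}(\nu\p)$.
\begin{itemize}
\item[(a)] Let $\T(\p)$ be the smallest torsion class containing $\X_0(\p)$, and $\F(\p)$ the smallest torsion-free class containing $\X_2(\p)$. Then $(\T(\p),\X_1(\p),\F(\p))$ is a torsion triple in $\md A$.
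\item[(b)] $\q$ is a 3-term silting complex in $K^b(\proj B)$.
\item[(c)] The homomorphism $\Phi\colon A\to\End(\q)$ satisfies $(\ker\Phi)^3=0$ and
\[\coker\Phi\cong DU\otimes_B\Hom(\p,\p[-1])\otimes_BT.\]
\item[(d)] $\Phi$ is bijective precisely when $\p$ is tilting.
\item[(e)] For $i=0,1,2$, the functors $\Hom(\p,-[i])$ and $\Phi_*\Hom(\q,-[2-i])$ are mutually inverse equivalences between $\X_i(\p)$ and $\X_{2-i}(\q)$.
\item[(f)] $T$ is a tilting $\Lambda_T$-module of projective dimension at most two, and $U$ is a cotilting $\Lambda_U$-module of injective dimension at most two. Restriction to $A$ gives equivalences
\begin{align*}
\{M\in\md\Lambda_T\mid\Ext^{>0}_{\Lambda_T}(T,M)=0\}&\longrightarrow\X_0(\p),\\
\{M\in\md\Lambda_U\mid\Ext^{>0}_{\Lambda_U}(M,U)=0\}&\longrightarrow\X_2(\p).
\end{align*}
\end{itemize}
\end{theorem}

If $\p$ has only two terms, then $U=0$, $\F(\p)=0$ and $\T(\p)=\X_0(\p)$. In this case $\Phi$ is onto and $\q[-1]$ is 2-term, and we recover the silting theorem \cite[Theorem~1.1]{bz}. The new assertions are (b), (c), (d) and (f). Part (e) is essentially in \cite{bm,xyz}. For tilting modules, the filtration in (a) goes back to Jensen, Madsen and Su \cite{jms}; see also \cite{lo,ko}.

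For general $n$ and $d$, the properties of $\q$ and $\Phi$ are governed by the space
\[\Omega_n(\p)=\Hom(\p,A[n])\otimes_{\End(\p)}\Hom(\p,\p[-d])\otimes_{\End(\p)}H^0(\p).\]

\begin{theorem}\label{Main2}
Let $A$ be $d$-truncated and let $\p$ be an $(n+1)$-term silting object.
\begin{itemize}
\item[(a)] $\q$ is $(n+1)$-term, $\thick\q=\per B$, and $\Hom(\q,\q[j])=0$ for all $j\geq\max\{1,n-d\}$. In particular, $\q$ is silting if $n\leq d+1$. More generally, it is silting if $\Hom(\p,\p[-j])=0$ for $d\leq j\leq n-2$.
\item[(b)] If $n\leq d$, then $H^0(\Phi)$ is surjective. If $n=d+1$, then $\coker H^0(\Phi)\cong\Omega_n(\p)$. If $n\geq d+2$, then $\Hom(\q,\q[n-d-1])\cong\Omega_n(\p)$.
\item[(c)] We have $\Hom(\p,\p[j])=0$ for all $j\leq-d$ if and only if $\q$ is silting and $\Phi$ is a quasi-isomorphism.
\item[(d)] For each $i$, the functor $\RHom_B(\q,-)[n-i]\colon\X_{n-i}(\q)\to\X_i(\p)$ is an equivalence.
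\item[(e)] If $n\leq d+1$, there is a torsion triple $(\T(\p),\X_d(\p),\F(\p))$ in $\HH_A$ with $\X_0(\p)\subseteq\T(\p)$ and $\X_{2d}(\p)\subseteq\F(\p)$. For $n\leq d$ it is $(\X_0(\p),\X_d(\p),0)$.
\end{itemize}
\end{theorem}

The silting theorem of \cite{lz} concerns the case $n=d$. For $n=d+2$, parts (a) and (b) say that $\q$ is silting if and only if $\Omega_n(\p)=0$. The next result shows that this can fail, and that a different choice of $\q$ does not help.

\begin{theorem}\label{Main3}
For each $d\geq1$ there are a Nakayama algebra $A$ of global dimension two and a $(d+3)$-term silting complex $\p$ over $A$ with the following properties.
\begin{itemize}
\item[(a)] No presilting object $\q'\in\per B$ satisfies $\X_i(\q')=\X_i(\q)$ for all $i$. In particular, $\q$ is not silting.
\item[(b)] $\Phi$ is a quasi-isomorphism, although $\Hom(\p,\p[-d])\neq0$.
\end{itemize}
\end{theorem}

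\section{Silting objects, $t$-structures and torsion triples}

In this section we compare the standard $t$-structure with the one given by $\p$, and prove Theorem~\ref{Main2}(e). We often use the following standard fact. If $X\in D^{\leq a}$ is a right and $Y\in D^{\leq b}$ is a left dg module over the non-positive dg algebra $E$, then
\begin{equation}\label{eq:top}
X\Lt_EY\in D^{\leq a+b}\quad\text{and}\quad H^{a+b}(X\Lt_EY)\cong H^a(X)\otimes_{H^0(E)}H^b(Y).
\end{equation}

As $\p$ is silting, $E$ is quasi-isomorphic to $\End^\bullet_A(\p)$. By \cite{ke}, the functor
\[F=\RHom_A(\p,-)\cong-\Lt_A\p^\vee\colon D(A)\to D(E)\]
is an equivalence with quasi-inverse $-\Lt_E\p$. It restricts to equivalences $\per A\to\per E$ and $D^b(A)\to D^b(E)$. Hence the subcategories
\begin{align*}
D_\p^{\leq m}&=\{X\in D^b(A)\mid\Hom(\p,X[j])=0\text{ for }j>m\},\\
D_\p^{\geq m}&=\{X\in D^b(A)\mid\Hom(\p,X[j])=0\text{ for }j<m\}
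\end{align*}
define a bounded $t$-structure with heart equivalent to $\md\End(\p)$; compare \cite{ky}. Inside $D^b(A)$ we have
\begin{equation}\label{eq:incl}
D^{\leq-n}\subseteq D_\p^{\leq0}\subseteq D^{\leq0}\quad\text{and}\quad D^{\geq0}\subseteq D_\p^{\geq0}\subseteq D^{\geq-n}.
\end{equation}
The first inclusion holds as $\p$ is $(n+1)$-term, the second follows from \eqref{eq:top}, and the others follow by taking orthogonals.

Let $J$ be the kernel of $E\to B$. Then $J\in D^{\leq-d}$, and $H^j(J)=\Hom(\p,\p[j])$ for $j\leq-d$. The next lemma is \cite[Proposition~2.1]{lz}; we include a short proof.

\begin{lemma}\label{lem:res}
Restriction along $E\to B$ is an equivalence $\HH_B\to\HH_E$.
\end{lemma}

\begin{proof}
For $Y\in\HH_E$, the cocone of $Y\to Y\Lt_EB$ is $Y\Lt_EJ\in D^{\leq-d}$. Thus $Y\to\tau^{\geq1-d}(Y\Lt_EB)$ is invertible. So restriction has the left adjoint $\tau^{\geq1-d}(-\Lt_EB)$, with invertible unit. Since restriction reflects isomorphisms, the counit is invertible too.
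\end{proof}

For the torsion triple we insert two intermediate $t$-structures, in the spirit of \cite{fmt}. By an \emph{aisle} we mean the left half $\W$ of a $t$-structure on $D^b(A)$, and we write $\W^\perp=\{Y\mid\Hom(\W,Y)=0\}$.

\begin{proposition}\label{prop:triple}
Assume $n\leq d+1$. There are aisles $\W_0\subseteq\W_1$ in $D^b(A)$ with
\[\W_1=D^{\leq0}\cap D_\p^{\leq d}\quad\text{and}\quad\W_0^\perp=D^{\geq1-d}\cap D_\p^{\geq1}.\]
Theorem~\ref{Main2}(e) holds with $\T(\p)=\HH_A\cap\W_0$ and $\F(\p)=\HH_A\cap\W_1^\perp$.
\end{proposition}

\begin{proof}
By \eqref{eq:incl} we have $D^{\leq-1}\subseteq D_\p^{\leq d}$. Let $\mathcal S$ consist of the objects of the standard heart which lie in $D_\p^{\leq d}$. This class is closed under extensions. It is closed under quotients, since $M/M'$ is an extension of $M$ and $M'[1]\in D^{\leq-1}$. As the heart is a length category, $\mathcal S$ is a torsion class. For $X\in\W_1$, the cone $H^0(X)$ of $\tau^{\leq-1}X\to X$ lies in $\mathcal S$. Hence $\W_1=D^{\leq-1}*\mathcal S$, which is an aisle by \cite[Proposition~I.2.1]{hrs}.

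Dually, $D_\p^{\geq2}\subseteq D^{\geq1-d}$. So the objects of the length category $D_\p^{\leq1}\cap D_\p^{\geq1}$ lying in $D^{\geq1-d}$ form a torsion-free class $\mathcal S'$, and $D^{\geq1-d}\cap D_\p^{\geq1}=\mathcal S'*D_\p^{\geq2}$. This is $\W_0^\perp$ for an aisle $\W_0$. Since $\W_1$ contains $D^{\leq-d}$ and $D_\p^{\leq0}$, we have $\W_1^\perp\subseteq\W_0^\perp$. Therefore
\[D^{\leq-d}\subseteq\W_0\subseteq\W_1\subseteq D^{\leq0}.\]

Consequently, the truncation triangle of an object of $\HH_A$ with respect to $\W_0$ or $\W_1$ has its terms in $\HH_A$. Truncating with respect to $\W_1$ and then $\W_0$ gives
\[\HH_A=\T(\p)*(\W_1\cap\W_0^\perp)*\F(\p),\]
and the middle class is $\X_d(\p)$. The required vanishing of morphisms is the orthogonality in the two $t$-structures. Also $\X_0(\p)\subseteq D_\p^{\leq0}\subseteq\W_0$ and $\X_{2d}(\p)\subseteq D_\p^{\geq d+1}\subseteq\W_1^\perp$. Finally, for $n\leq d$, the inclusions \eqref{eq:incl} give $\W_0=D_\p^{\leq0}$ and $\W_1=D^{\leq0}$. Then $\T(\p)=\X_0(\p)$ and $\F(\p)=0$.
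\end{proof}

\section{Silting objects of arbitrary length}

Here $n$ and $d$ are arbitrary, and we complete the proof of Theorem~\ref{Main2}. Consider the functors
\[W=F(-)\Lt_EB\colon D(A)\to D(B),\qquad G=-\Lt_E\p\colon D(B)\to D(A),\]
where dg $B$-modules are restricted to $E$. Then $W$ is left adjoint to $G$. We have $W(\p)\cong B$ and $W(A)\cong\q[-n]$. Since $W\cong-\Lt_A\q[-n]$, uniqueness of adjoints gives
\begin{equation}\label{eq:G}
G\cong\RHom_B(\q,-)[n],\quad\text{so that}\quad\Hom(\q,N[j])\cong H^{j-n}(GN).
\end{equation}

\begin{lemma}\label{lem:gen}
The object $\q$ is $(n+1)$-term, and $\thick\q=\per B$.
\end{lemma}

\begin{proof}
Applying $W$ to $A\in\thick\p$ and $\p\in\thick A$ gives $\thick\q=\thick B$. Since $\p^\vee\in D^{\leq n}$, we have $\q\in D^{\leq0}$ by \eqref{eq:top}. Similarly $GB\in D^{\leq0}$, so $\Hom(\q,B[j])=0$ for $j>n$ by \eqref{eq:G}. Now use \eqref{eq:term}.
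\end{proof}

\begin{proposition}\label{prop:equiv}
The functor $G[-i]$ is an equivalence $\X_{n-i}(\q)\to\X_i(\p)$. For $d=1$, it is isomorphic to $\Phi_*\Hom(\q,-[n-i])$ and has quasi-inverse $\Hom(\p,-[i])$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:res}, $G[-i]$ is an equivalence from $\HH_B$ to $D_\p^{\leq i}\cap D_\p^{\geq i+1-d}$. The intersection of the latter category with $\HH_A$ is $\X_i(\p)$. By \eqref{eq:G}, an object $N\in\HH_B$ satisfies $GN[-i]\in\HH_A$ if and only if $N\in\X_{n-i}(\q)$. For $d=1$, the stated descriptions follow by applying $H^0$ to $G[-i]$ and $F[i]$.
\end{proof}

The self-extensions of $\q$ are computed by the object
\[K=\p^\vee\Lt_EJ\Lt_E\p.\]
For two terms, the comparison of $\per E$ with $\per B$ goes back to the appendix of \cite{by}.

\begin{proposition}\label{prop:K}
There is a long exact sequence
\[\cdots\to H^j(K)\to H^j(A)\to\Hom(\q,\q[j])\to H^{j+1}(K)\to\cdots,\]
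whose middle map is $H^j(\Phi)$ for $-d<j\leq0$. Moreover, $K\in D^{\leq n-d}$ and $H^{n-d}(K)\cong\Omega_n(\p)$.
\end{proposition}

\begin{proof}
Apply $\p^\vee\Lt_E-\Lt_E\p$ to the sequence of bimodules $0\to J\to E\to B\to0$. As $\p^\vee\Lt_E\p\cong A$, we get a triangle
\[K\to A\to GW(A)\to K[1]\]
whose second map is the unit of the adjunction. Under the adjunction isomorphism $H^j(GWA)\cong\Hom(\q,\q[j])$, the unit induces the map given by $W$ on $\Hom(A,A[j])$. This is the map induced by the left action of $A$ on $\q$, which proves the first assertion. The second follows by applying \eqref{eq:top} twice, to $\p^\vee\in D^{\leq n}$, $J\in D^{\leq-d}$ and $\p\in D^{\leq0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Since $H^j(A)=0$ for $j>0$, Proposition~\ref{prop:K} gives
\[\coker H^0(\Phi)\cong H^1(K)\quad\text{and}\quad\Hom(\q,\q[j])\cong H^{j+1}(K)\text{ for }j\geq1.\]
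Together with Lemma~\ref{lem:gen}, this proves (b) and all of (a) except its last sentence. Under the hypothesis of that sentence, $J\in D^{\leq1-n}$. Hence $K\in D^{\leq1}$, and $\q$ is silting. Parts (d) and (e) are Propositions~\ref{prop:equiv} and~\ref{prop:triple}.

It remains to prove (c). If $\Hom(\p,\p[j])=0$ for $j\leq-d$, then $J$ and $K$ are acyclic. So $\q$ is silting and, as $A$ is $d$-truncated, $\Phi$ is a quasi-isomorphism.

Conversely, assume that $\q$ is silting and $\Phi$ is a quasi-isomorphism. Put $E'=\tau^{\leq0}\End_B^\bullet(\q)$. Restriction along the composition $A\to E'\to\overline A$ is an equivalence of derived categories, so restriction $D(E')\to D(A)$ is dense. As $\q$ is silting, $\RHom_B(\q,-)\colon D(B)\to D(E')$ is an equivalence. Hence $G$ is dense by \eqref{eq:G}. Choose $N$ with $GN\cong\p$. Then $N\cong E$ in $D(E)$. For $j\leq-d$, the space $H^j(E)$ maps to zero in $H^*(B)$, so it annihilates $H^*(N)\cong H^*(E)$. Thus $\Hom(\p,\p[j])=H^j(E)=0$.
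\end{proof}

\section{A silting theorem}

In this section $d=1$, and we prove Theorem~\ref{Main1}. Parts (b), (d) and (e) follow from Theorem~\ref{Main2} and Proposition~\ref{prop:equiv}. So does the formula for the cokernel in (c), because $\Hom(\p,A[2])\cong DU$. The assertion on the kernel has a version for every length.

\begin{proposition}\label{prop:nil}
If $\p$ is $(n+1)$-term, then $(\ker\Phi)^{n+1}=0$.
\end{proposition}

\begin{proof}
Let $\tau_\p^{\leq j}$ denote truncation with respect to $D_\p^{\leq j}$, and let $A_j$ be the image of $H^0(\tau_\p^{\leq j}A)\to A$. By \eqref{eq:incl}, we have $A_{-1}=0$ and $A_n=A$. With $N_j=\Hom(\p,A[j])\in\md B$, there are triangles
\[\tau_\p^{\leq j-1}A\to\tau_\p^{\leq j}A\to GN_j[-j]\to(\tau_\p^{\leq j-1}A)[1].\]
So $A_j/A_{j-1}$ is a subquotient of $H^{-j}(GN_j)\cong\Phi_*\Hom(\q,N_j[n-j])$. Hence $A_j\ker\Phi\subseteq A_{j-1}$ for all $j$.
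\end{proof}

From now on $n=2$. The complex $\p^*=\Hom_A(\p,A)[2]$ is a 3-term silting complex over $A^{\op}$, with $H^0(\p^*)\cong DU$. For $M\in\md A$ we have
\begin{equation}\label{eq:dual}
\Hom(\p^*,DM[j])\cong D\Hom(\p,M[2-j]).
\end{equation}
In particular, $D$ is a duality between $\X_2(\p)$ and $\X_0(\p^*)$. We also have
\begin{equation}\label{eq:ends}
\Hom(\p,M)\cong\Hom_A(T,M)\quad\text{and}\quad D\Hom(\p,M[2])\cong\Hom_A(M,U).
\end{equation}

\begin{lemma}\label{lem:T}
We have $T\in\X_0(\p)$ and $U\in\X_2(\p)$.
\end{lemma}

\begin{proof}
For $j\geq1$ there is an exact sequence
\[\Hom(\p,\p[j])\to\Hom(\p,T[j])\to\Hom(\p,(\tau^{\leq-1}\p)[j+1]).\]
The first term vanishes as $\p$ is silting. The last vanishes as $\p$ is 3-term and $(\tau^{\leq-1}\p)[j+1]\in D^{\leq-3}$. For $j<0$, the middle term vanishes for degree reasons. This proves the first claim. The second is the first applied to $\p^*$.
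\end{proof}

\begin{corollary}
The classes $\T(\p)$ and $\F(\p)$ of Proposition~\ref{prop:triple} are those described in Theorem~\ref{Main1}(a).
\end{corollary}

\begin{proof}
For $r=0,1$, the pair $(\md A\cap\W_r,\md A\cap\W_r^\perp)$ is a torsion pair. By \eqref{eq:ends}, the class $\md A\cap\W_0^\perp$ consists of the modules $M$ with $\Hom_A(T,M)=0$. So $\T(\p)$ is the smallest torsion class containing $T$. As $T\in\X_0(\p)\subseteq\T(\p)$, it is also the smallest one containing $\X_0(\p)$. Similarly, $\md A\cap\W_1$ is given by $\Hom_A(M,U)=0$, and $U\in\X_2(\p)\subseteq\F(\p)$.
\end{proof}

Only (f) remains. Recall that a module is \emph{tilting} if it has finite projective dimension and no positive self-extensions, and the regular module has a finite coresolution by its additive closure. Cotilting modules are the $\k$-duals of tilting modules. By \cite[Theorem~1.5]{m}, a tilting left module is also a tilting right module over its algebra of endomorphisms. The following proof uses that both $\p$ and $\q$ are silting.

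\begin{proof}[Proof of Theorem~\ref{Main1}(f)]
By \eqref{eq:dual}, it is enough to treat $T$. Put $C=\End_A(T)$ and $\Lambda=\Lambda_T$. Taking $H^0$ gives an algebra homomorphism $B\to C$. By \eqref{eq:top} and \eqref{eq:G}, there are natural isomorphisms
\begin{equation}\label{eq:tensor}
\Hom(\q,N[2])\cong H^0(GN)\cong N\otimes_BT\qquad(N\in\md B).
\end{equation}
Hence Proposition~\ref{prop:equiv} gives a natural isomorphism
\begin{equation}\label{eq:counit}
\Hom_A(T,M)\otimes_BT\cong M\qquad(M\in\X_0(\p)).
\end{equation}

We first show that $T$ is a tilting left $C$-module. Since $T\in\X_0(\p)$, there is an exact sequence of left $C$-modules
\begin{equation}\label{eq:cores}
0\to C\to\Hom_A(P^0,T)\to\Hom_A(P^{-1},T)\to\Hom_A(P^{-2},T)\to0,
\end{equation}
where the $P^j$ are the terms of $\p$. Its last three terms are in $\add{}_CT$.

By part (b), $\q^*=\Hom_B(\q,B)[2]$ is a 3-term silting complex of left $B$-modules. Taking $N=B$ in \eqref{eq:tensor} shows that $H^0(\q^*)\cong{}_BT$. By part (e), the right $B$-module $C=\Hom_A(T,T)$ lies in $\X_2(\q)$. So the complex
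\[C\otimes_B\q^*\cong\Hom_B(\q,C)[2]\]
has cohomology only in degree zero. By \eqref{eq:tensor} and \eqref{eq:counit} this cohomology is $T$, and the identification is $C$-linear by naturality. Thus $C\otimes_B\q^*$ is a projective resolution of ${}_CT$. For $j>0$ we obtain
\[\Ext^j_{C^{\op}}(T,T)\cong\Hom_{D(B^{\op})}(\q^*,H^0(\q^*)[j])=0,\]
by Lemma~\ref{lem:T} applied to $\q^*$. So ${}_CT$ is tilting, and therefore $T_\Lambda$ is tilting.

For $X\in\proj A$ there is a natural isomorphism $\Hom_{C^{\op}}(\Hom_A(X,T),T)\cong X\otimes_A\Lambda$. The functors $\Ext^{j}_{C^{\op}}(-,T)$ with $j>0$ vanish on all terms of \eqref{eq:cores}. Hence applying $\Hom_{C^{\op}}(-,T)$ gives an exact sequence of $\Lambda$-modules
\[0\to P^{-2}\otimes_A\Lambda\to P^{-1}\otimes_A\Lambda\to P^0\otimes_A\Lambda\to T\to0.\]
So $T_\Lambda$ has projective dimension at most two, and
\[\Ext^j_\Lambda(T,M)\cong\Hom_{D(A)}(\p,M[j])\qquad(M\in\md\Lambda).\]
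In particular, $\Ext_\Lambda^{>0}(T,M)=0$ if and only if the restriction of $M$ lies in $\X_0(\p)$. Comparing dimensions for $j=0$, we also get $\Hom_\Lambda(T,M)=\Hom_A(T,M)$.

The restriction functor in (f) is clearly faithful. It is dense, as the left side of \eqref{eq:counit} is a $\Lambda$-module. Let $M,M'$ be in its domain, and let $f\colon M\to M'$ be $A$-linear. By \eqref{eq:counit} there is an $A$-linear surjection $\pi\colon T^r\to M$. Both $\pi$ and $f\pi$ are $\Lambda$-linear, so $f$ is $\Lambda$-linear. Thus the functor is full.
\end{proof}

\section{Optimality}

\subsection{Complexes with $d+3$ terms}\label{sec:counter}
We now prove Theorem~\ref{Main3}. Let $n=d+2\geq3$, and let $A$ be the path algebra of
\[\Delta_n\colon\quad0\to1\to\cdots\to n\]
modulo the path of length $n$. Write $S_a$, $P_a$, $I_a$ for the simple, indecomposable projective and indecomposable injective modules. Then $S_n=P_n$, and the other simple modules have minimal projective resolutions
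\[0\to P_n\to P_1\to P_0\to S_0\to0,\qquad0\to P_{a+1}\to P_a\to S_a\to0\quad(0<a<n).\]
So the only non-zero extension groups of positive degree between simple modules are $\Ext^1_A(S_a,S_{a+1})$ and $\Ext^2_A(S_0,S_n)$, each of dimension one. It follows that
\[\p=\bigoplus_{a=0}^nS_a[a]\]
is an $(n+1)$-term silting complex. Its only negative self-extensions are
\[\Hom(\p,\p[-d])=\Hom(S_0,S_n[n-d])\cong\k.\]
Thus $B$ is quasi-isomorphic to the ordinary algebra $\End(\p)$, and we identify the two.

Let $R_a=\Hom(\p,S_a[a])$ be the indecomposable projective $B$-modules, with simple tops $L_a$. We have $\End_B(R_a)=\k$ and $\Hom_B(R_a,R_{a+1})=\k\rho_a$ for some $\rho_a\neq0$. There are no other non-zero maps between the $R_a$.

The only non-zero space $\Hom(S_b[b],I_a[a+j])$ occurs for $b=a$ and $j=0$, and it has dimension one. Hence $GL_a\cong I_a[a]$. Applying $G$ to $0\to L_{n-1}\to R_n\to L_n\to0$ gives a triangle
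\[I_{n-1}[n-1]\to GR_n\to I_n[n]\xrightarrow{u[n]}I_{n-1}[n].\]
Here $u\neq0$, because $R_n$ is indecomposable and $G$ is fully faithful on $\md B$. The uniserial modules $I_n$ and $I_{n-1}$ have composition factors $S_1,\dots,S_n$ and $S_0,\dots,S_{n-1}$, respectively. So $\ker u\cong S_n$ and $\coker u\cong S_0$. By \eqref{eq:G}, we obtain
\begin{equation}\label{eq:support}
\begin{aligned}
\Hom(\q,L_a[j])\neq0&\iff j=n-a,\\
\Hom(\q,R_n[j])\neq0&\iff j\in\{0,1\}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Main3}]
(a) Let $\q'$ be a minimal complex in $K^b(\proj B)$ with $\X_i(\q')=\X_i(\q)$ for all $i$. By \eqref{eq:support}, $L_a$ lies in $\X_{n-a}(\q')\cap\X_{n-a+d-1}(\q')$. So $\Hom(\q',L_a[j])=0$ for $j\neq n-a$, and $R_a$ occurs in $\q'$ only in degree $a-n$. Hence $\q'$ has the form
\[R_0\otimes V_0\xrightarrow{\rho_0\otimes f_0}\cdots\to R_{n-1}\otimes V_{n-1}\xrightarrow{\rho_{n-1}\otimes f_{n-1}}R_n\otimes V_n,\]
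with vector spaces $V_a$ and linear maps $f_a$. Put $f=f_{n-1}$.

Up to sign, the complex $\Hom_B(\q',R_n)$ is $Df\colon DV_n\to DV_{n-1}$, in degrees $0$ and $1$. By \eqref{eq:support}, $R_n$ lies in neither $\X_0(\q')$ nor $\X_d(\q')$. So both cohomology groups are non-zero, and $f$ is neither injective nor surjective.

Choose $0\neq v\in\ker f$ and a linear map $g\colon V_{n-1}\to V_n$ with $g(v)\notin f(V_{n-1})$. Since $\rho_{n-1}\rho_{n-2}=0$, the map $\rho_{n-1}\otimes g$ defines a chain map $\q'\to\q'[1]$. If it were null-homotopic, we would have $g=hf+fh'$ for endomorphisms $h$ of $V_n$ and $h'$ of $V_{n-1}$. Evaluating at $v$ gives a contradiction. So $\q'$ is not presilting.

(b) The bimodule $J$ has cohomology only in degree $-d$, where it is $DL_n\otimes_\k L_0$. As $E$ is non-positive, $J\cong(DL_n\otimes_\k L_0)[d]$ in the derived category of $E$-bimodules. Therefore
\[K\cong(\p^\vee\Lt_EDL_n)\otimes_\k GL_0[d].\]
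We have $GL_0\cong I_0$ and
\[D(\p^\vee\Lt_EDL_n)\cong\RHom_E(FA,L_n)\cong GL_n\cong I_n[n].\]
So $K$ has cohomology only in degree $n-d=2$. By Proposition~\ref{prop:K}, $\Phi$ is a quasi-isomorphism.
\end{proof}

\subsection{The remaining bounds}
The next proposition shows that the vanishing range in Theorem~\ref{Main2}(a) cannot be enlarged for any $n\geq d+2$, and that $H^0(\Phi)$ need not be onto for $n=d+1$.

\begin{proposition}
For all $n\geq d\geq1$, there is an $(n+1)$-term silting complex $\p$ over a finite dimensional algebra with $\Omega_n(\p)\neq0$.
\end{proposition}

\begin{proof}
Let $R=\k\Delta_n/\rad^2$, which has global dimension $n$. The simple $R$-module $S_0$ has the projective resolution $P_n\to\dots\to P_0$. Write $P'_a=\Hom_R(P_a,R)$. The complex $0\to P'_0\to\dots\to P'_n$ is exact. Hence the left module $X=\coker(P'_{d-1}\to P'_d)$ has the projective resolution $P'_0\to\dots\to P'_d$, and $\Ext^d_{R^{\op}}(X,R)\cong S_0$.

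Let $A=\left(\begin{smallmatrix}R&X\\0&\k\end{smallmatrix}\right)$, with diagonal idempotents $e$ and $e'$ belonging to $R$ and $\k$. Put
\[\p=\p'\oplus e'A,\qquad\text{where }\p'=DR\Lt_ReA.\]
The $R$-module $DR$ is tilting, and $\End(\p')\cong R$. For all $j$ we have
\[\Hom(\p',e'A[j])=0\quad\text{and}\quad\Hom(e'A,\p'[j])\cong\Tor^R_{-j}(DR,X).\]
So $\p$ is an $(n+1)$-term silting complex, and
\[\Hom(\p,\p[-d])=\Hom(e'A,\p'[-d])\cong D\Ext^d_{R^{\op}}(X,R)\cong DS_0.\]
As a right $\End(\p)$-module, this is the simple projective module $\Hom(\p,e'A)$. As a left module it is induced from $R$, since $\Hom(\p',\p)=R$. It follows that
\[\Omega_n(\p)\cong\Hom(\p',A[n])\otimes_RDS_0\otimes_\k H^0(e'A)\cong\Ext^n_R(DR,R)\otimes_RDS_0.\]
The functor $\Ext^n_R(D(-),R)$ is right exact, so the last space is $\Ext^n_R(S_0,R)\neq0$.
\end{proof}

We close the section with two examples for $d=1$.

\begin{example}
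For three terms, the surjectivity of $\Phi$ cannot be restored by changing $\q$. Let $A=\k\Delta_1$ and $\p=P_0\oplus S_0[1]$. This is a 3-term silting complex with $B=\k\times\k$. The two-dimensional module $P_0$ lies in $\X_0(\p)$, and $L=\Hom(\p,P_0)$ is simple. Any complex $\q'$ satisfying Theorem~\ref{Main1}(e) has $\dim\Hom(\q',L[2])=2$, so $L[2]\oplus L[2]$ is a direct summand of $\q'$. Then $\dim\End(\q')\geq4>\dim A$.
\end{example}

\begin{example}
The exponent in Proposition~\ref{prop:nil} is optimal. Let $A=\k\Delta_n$ and $\p=\bigoplus_aP_a[n-a]$. Then $B=\k^{n+1}$, and $\q$ is a direct sum of shifts of the $n+1$ simple $B$-modules. So $\ker\Phi=\rad A$, whose $n$-th power is non-zero.
\end{example}

\section{Abelian categories}

The existence of the second silting complex has a counterpart which needs neither projective objects nor finiteness conditions. Let $\A$ be an abelian category, and let $\B$ be the heart of a bounded $t$-structure $(\V^{\leq0},\V^{\geq0})$ on $D^b(\A)$, with cohomology functors $H^j_\B$. There is a \emph{realization functor} $G\colon D^b(\B)\to D^b(\A)$, that is, a triangle functor extending the inclusion of $\B$ \cite{bbd}. We use the following facts from \cite[Section~2.2]{chz}.
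\begin{itemize}
\item[(R1)] $H^j_\B(GX)\cong H^j(X)$ for $X\in D^b(\B)$, and $G$ is bijective on $\Hom(X,Y[j])$ for $X,Y\in\B$ and $j\leq1$.
\item[(R2)] If $G$ is dense, then it is an equivalence.
\item[(R3)] A triangle functor $D^b(\A')\to D^b(\A)$ which restricts to an equivalence of abelian categories $\A'\to\A$ is an equivalence.
\end{itemize}
When $\B$ is the tilt of $\A$ at a torsion pair, the category $\A'$ below is the backward tilt of \cite{hrs}, and the theorem is contained in \cite[Section~3]{chz}.

\begin{theorem}\label{thm:abelian}
Assume that $D^{\leq-2}\subseteq\V^{\leq0}\subseteq D^{\leq0}$. Then $(G^{-1}D^{\leq0},G^{-1}D^{\geq0})$ is a bounded $t$-structure on $D^b(\B)$. Let $\A'$ be its heart. The functor $G\colon\A'\to\A$ is exact and faithful, and restricts to equivalences $\A'\cap\B[-i]\to\A\cap\B[-i]$ for $i=0,1,2$. It is an equivalence if and only if $G\colon D^b(\B)\to D^b(\A)$ is one.
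\end{theorem}

\begin{proof}
Write $\CC=D^b(\B)$, with its standard $t$-structure, and put $\CC^{[-1,0]}=\CC^{\geq-1}\cap\CC^{\leq0}$. Define $\V^{[-1,0]}$ similarly. Every object of $\CC^{[-1,0]}$ is the cone of a morphism in $\B$. By (R1) and the five lemma, $G$ is bijective on $\Hom(X,Y[j])$ for $X\in\B$, $Y\in\CC^{[-1,0]}$ and $j\leq0$. A second application of the five lemma shows that $G$ is fully faithful on $\CC^{[-1,0]}$. The essential image of this category is $\B*\B[1]\subseteq\V^{[-1,0]}$.

Let $Z\in\V^{[-1,0]}$. The long exact cohomology sequence shows that $Z\in\B*\B[1]$ if and only if some morphism $X\to Z$ with $X\in\B$ is an epimorphism on $H^0_\B$. Dually, this holds if and only if some morphism $Z\to X[1]$ with $X\in\B$ is a monomorphism on $H^{-1}_\B$. In a triangle $Z'\to Z\to Z''\to Z'[1]$ with $Z',Z,Z''\in\V^{[-1,0]}$, the first map is a monomorphism on $H_\B^{-1}$ and the second is an epimorphism on $H_\B^0$. Therefore
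\begin{equation}\label{eq:closed}
Z\in\B*\B[1]\quad\Longrightarrow\quad Z',Z''\in\B*\B[1].
\end{equation}

Put $\UU=G^{-1}D^{\leq-2}$ and $\Y=G^{-1}D^{\geq-1}$. By assumption,
\[\V^{\leq-2}\subseteq D^{\leq-2}\subseteq\V^{\leq0}\quad\text{and}\quad\V^{\geq1}\subseteq D^{\geq-1}\subseteq\V^{\geq-1}.\]
Hence $\CC^{\leq-2}\subseteq\UU\subseteq\CC^{\leq0}$ and $\CC^{\geq1}\subseteq\Y\subseteq\CC^{\geq-1}$. For $X\in\UU$ and $Y\in\Y$, the objects $\tau^{\geq-1}X$ and $\tau^{\leq0}Y$ lie in $\CC^{[-1,0]}$. Since $G$ takes these truncations to those for $\V$, we get
\[\Hom(X,Y)\cong\Hom(\tau^{\geq-1}X,\tau^{\leq0}Y)\cong\Hom(GX,GY)=0.\]

Now let $X\in\CC^{[-1,0]}$, and take a triangle $Z'\to GX\to Z''\to Z'[1]$ with $Z'\in D^{\leq-2}$ and $Z''\in D^{\geq-1}$. The inclusions above give $Z',Z''\in\V^{[-1,0]}$. By \eqref{eq:closed} and full faithfulness, the first map is, up to isomorphism, the image of a morphism $X'\to X$. Then $X'\in\UU$, and the cone of this morphism lies in $\Y$. As $\UU$ and $\Y$ are closed under extensions,
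\[\CC=\CC^{\leq-2}*\CC^{[-1,0]}*\CC^{\geq1}\subseteq\UU*\UU*\Y*\Y=\UU*\Y.\]
Since also $\UU[1]\subseteq\UU$ and $\Y[-1]\subseteq\Y$, a shift gives the required bounded $t$-structure.

The functor $\A'\to\A$ is exact and sends no non-zero object to zero, so it is faithful. The three equivalences hold because $G$ is the identity on $\B$ and $\A'=G^{-1}\A$. If $G$ is an equivalence, then so is $\A'\to\A$. Conversely, suppose that $\A'\to\A$ is an equivalence, and choose a realization functor $G'\colon D^b(\A')\to D^b(\B)$. Then $GG'$ is an equivalence by (R3). So $G$ is dense, and (R2) applies.
\end{proof}

\begin{remark}
The theorem applies to the $t$-structure of a 3-term silting complex of arbitrary projective modules over any ring, in the sense of \cite{amv}. The bound $-2$ cannot be replaced by $-3$. Indeed, take $d=1$ in Section~\ref{sec:counter}, where $G$ is a realization functor. By adjunction, $\Hom(WA,G^{-1}D^{\geq1})=0$. If the inverse images formed a $t$-structure, we would get $GWA\in D^{\leq0}$. Then $\q$ would be presilting, contrary to Theorem~\ref{Main3}.
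\end{remark}

\end{document}
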